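\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\cov}{\mathsf{cover}}
\newcommand{\lab}{\mathsf{label}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\topic}[1]{\vspace{.15cm}\noindent\textbf{#1\ \ }}

\begin{document}

\title{\Large Fully Dynamic Min-Cut from Minimum Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Jin, Sun and Thorup [SODA'24] proved that a minimum cut of size at most $c=(\log n)^{o(1)}$ can be maintained deterministically in a fully dynamic graph with $n^{o(1)}$ worst-case update time. We give a short proof of this theorem by reducing the problem to dynamic minimum spanning forests. The overhead of the reduction is polynomial in $c$ and $\log n$, so the theorem extends to every $c=n^{o(1)}$.
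\end{abstract}

\section{Introduction}

A fully dynamic graph algorithm keeps track of some property of an $n$-vertex graph while edges are inserted and deleted online. Its update time is \emph{worst-case} if the bound holds for each single update, and \emph{amortized} if it holds on average over the sequence. Bounds below are worst-case unless we say otherwise.

We consider the \emph{minimum $c$-cut problem}. An integer $c$ is fixed, and after each update the algorithm must report a minimum cut of the graph whenever this cut has at most $c$ edges.

The smallest cases, connectivity and $2$-edge connectivity, have been studied together with minimum spanning forests since the 1980s. For all three problems, the work of Frederickson~\cite{Fre85,Fre97} and Eppstein et al.~\cite{EGIN97} gives $O(\sqrt n)$ update time, and Holm et al.~\cite{HLT01} give polylogarithmic amortized time. A minimum spanning forest can be maintained deterministically in $n^{o(1)}$ time~\cite{NSW17,CGLNPS20}. Recently, Meierhans, Probst Gutenberg and Yeh~\cite{MPY26} obtained randomized polylogarithmic time for all three problems.

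For general $c$, Thorup~\cite{Tho07} used greedy tree packings to achieve $\Ot(c^{14.5}\sqrt n)$ update time, and de Vos and Christiansen~\cite{dVC25} lowered this to $\Ot(c^{5.5}\sqrt n)$. For cuts of unrestricted size, see~\cite{GHNSTW23,KK26}.

Jin, Sun and Thorup~\cite{JST24} reached $n^{o(1)}$ update time for all $c=(\log n)^{o(1)}$. Their proof opens up the multi-level terminal sparsifier of Jin and Sun~\cite{JS21}, and adds to each level a list of the local cuts in an expander decomposition. El-Hayek, Henzinger and Li~\cite{EHL26} allow $c$ up to $2^{\log^{3/4-\epsilon}n}$, with amortized $n^{o(1)}$ time. They combine a dynamic expander decomposition with a finer clustering and a local cut search, and~\cite{EHZ26} reports that no simplification of this algorithm is known.

It is natural to ask whether small cuts need any machinery beyond that of spanning forests. We show that they do not.

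\begin{theorem}\label{thm:main}
For every positive integer $c$, there is a deterministic fully dynamic algorithm for undirected graphs with $c^{O(1)}n^{o(1)}$ worst-case update time that, after each update, outputs a global minimum cut if its size is at most $c$, and the empty set otherwise. In particular, the update time is $n^{o(1)}$ for every $c=n^{o(1)}$.
\end{theorem}

The case $c=(\log n)^{o(1)}$ is the main theorem of~\cite{JST24}. Our proof uses the spanning forest algorithm as a black box. Substituting the algorithm of~\cite{HLT01} gives the following bound.

\begin{corollary}\label{cor:amortized}
Starting from a graph without edges, any $q$ updates of the minimum $c$-cut problem can be processed deterministically in $(n+q)\cdot(c\log n)^{O(1)}$ total time.
\end{corollary}

\subsection{Techniques}

We begin as Thorup~\cite{Tho07} does. A graph edge \emph{covers} the edges on the path between its endpoints in a spanning tree $T$. Tree packing reduces our problem to finding the least covered edge of a changing tree, provided that it is covered at most $c$ times. This is the step for which~\cite{Tho07} needs about $\sqrt n$ time, even with fast spanning forests. One would like to keep a counter on each tree edge, but replacing one edge of $T$ may reroute the paths of almost all graph edges. We avoid this in two steps.

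\topic{A Certificate From Spanning Forests}
Given a set $B$ of edges, we cut $T$ into pieces that contain few endpoints of $B$. Each edge of $B$ is counted only on a part of its path that stays valid until the piece of one of its endpoints is touched. What we fail to count is dominated by a small \emph{certificate} $K\subseteq B$: if an edge outside $K$ covers $e$ without being counted there, then $c+1$ edges of $K$ cover $e$. This holds however the pieces have been rearranged. The certificate is a union of minimum spanning forests, with depths in the tree as weights (Lemma~\ref{lem:certificate}).

\topic{Counting the Newest Edges}
We group edges by age, and treat an edge that enters a certificate as if it had just been inserted. Thus an edge goes uncounted at $e$ only if $c+1$ newer edges cover $e$. Applying this to the newest uncounted edge shows that each counter is either exact or larger than $c$ (Lemma~\ref{lem:count}).

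\topic{Relation to Earlier Techniques}
We quote three results: dynamic minimum spanning forests, top trees, and Thorup's static theorem on tree packings. We use nothing from~\cite{JST24,JS21,EHL26}, and need no terminal sparsifiers, local cut enumeration or expander hierarchy. Expanders occur only inside the spanning forest algorithm. Some tool of that strength is unavoidable, since Theorem~\ref{thm:main} decides connectivity.

Several ingredients have classical sources. Cutting a tree into clusters to maintain cover information is due to Frederickson~\cite{Fre85,Fre97}; see also~\cite{HLT01,Tho07}. Successive forests are the usual certificate for edge connectivity~\cite{NI92,EGIN97}. Grouping by age is the logarithmic method~\cite{BS80} with background rebuilding~\cite{OvL81}. Closest in spirit is the $2$-edge connectivity algorithm of~\cite{MPY26}, which accounts for most edges on one level and defers the others to the next. It selects the deferred edges by expander decomposition. The main new ingredient here is Lemma~\ref{lem:certificate}, which selects them by spanning forests and works for every $c$.

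\section{Preliminaries}\label{sec:prelim}

\topic{Notations}
The input $G=(V,E)$ is a simple undirected graph with $n$ vertices and minimum cut size $\lambda$. We may assume that $c\le n$ and that $n$ is large. The graph starts without edges, and an initial graph is loaded by insertions. As in~\cite{JST24}, a cut is output as its \emph{cut-set}, the set of edges crossing it. We also output its size, which distinguishes $\lambda=0$ from $\lambda>c$. The notation $\Ot$ hides factors polylogarithmic in $n$. Throughout,
\[k=c+1\qquad\text{and}\qquad b=\lceil\log_2 n\rceil.\]

Let $T$ be a tree on $V$, not necessarily a subgraph of $G$. For $f\in E$, let $T[f]$ be the set of edges on the path of $T$ between the endpoints of $f$. The two components of $T-e$ form the \emph{cut of $e$}. An edge $f$ crosses this cut exactly when $e\in T[f]$, and then $f$ \emph{covers} $e$. We write $\cov(e)$ for the number of edges of $G$ that cover $e$, which is the size of the cut of $e$. A \emph{swap} removes one edge of $T$ and adds another, so that $T$ remains a tree.

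\topic{Minimum Spanning Forests}
Ties between weights are broken by a fixed order of the edges, so the minimum spanning forest (MSF) is unique.

\begin{theorem}[Section 6.2 of~\cite{CGLNPS20}, building on~\cite{NSW17}; \cite{HLT01}]\label{thm:msf}
Consider a weighted $n$-vertex graph that starts without edges and undergoes edge insertions and deletions. Its MSF can be maintained deterministically, with the changes reported after each update, in $n^{o(1)}$ worst-case time per update~\cite{CGLNPS20}, or in $O(\log^4 n)$ amortized time per update~\cite{HLT01}.
\end{theorem}

We call a copy of this data structure an \emph{MSF instance}. Parallel edges are handled by keeping them in a search tree and passing only the lightest to the instance. The \emph{cost} of a computation is its running time when each update of an MSF instance is counted as one unit.

\topic{Dynamic Trees}
Trees are rooted at a fixed vertex, and children are ordered by name.

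\begin{theorem}[Top trees~\cite{AHLT05}]\label{thm:top}
A tree on $n$ vertices with integer edge labels can be maintained deterministically so that each of the following takes $O(\log n)$ worst-case time: performing a swap; adding a number to all labels on a path; finding an edge of minimum label; and finding the depth of a vertex, its ancestor at a given depth, or the lowest common ancestor (LCA) of two vertices.
\end{theorem}

A \emph{snapshot} of a data structure is a frozen copy that can be queried while the original changes. By copy-on-write, a snapshot is taken in constant time, and keeping $O(\log n)$ snapshots slows all operations by a factor $O(\log^2 n)$ (Appendix~\ref{app:details}).

\section{Review: Greedy Tree Packing}\label{sec:packing}

The reduction in this section is due to Thorup~\cite{Tho07}; see also~\cite{TK00}. The \emph{greedy packing} of $G$ is the sequence of forests $F_1,F_2,\dots$ in which $F_i$ is the MSF of $G$ for the weights $\load_{i-1}$. Here $\load_i(f)$ is the number of forests among $F_1,\dots,F_i$ that contain $f$.

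\begin{theorem}[Theorem 9 of~\cite{Tho07}]\label{thm:packing}
In a connected graph with $m$ edges, a greedy packing of $\omega(\lambda^7\log^3 m)$ trees contains a tree with exactly one edge in the cut-set of some minimum cut.
\end{theorem}

\begin{lemma}\label{lem:packing}
Let $\tau=\lceil c^7\log^4 n\rceil$. We can maintain trees $T_1,\dots,T_\tau$ on $V$ with the following properties.
\begin{enumerate}[itemsep=0pt]
\item An update of $G$ has cost $\Ot(\tau^2)$ and causes $O(\tau^2)$ swaps in total.
\item If $\lambda\le c$, then some edge $e$ of some $T_i$ has $\cov(e)=\lambda$.
\item Given an edge $e$ of $T_i$ and the value $\cov(e)\le c$, its cut-set can be listed at cost $\Ot(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a path of \emph{dummy} edges through all vertices, each of weight $\tau$. MSF instance $i$ stores this path together with $G$, weighted by $\load_{i-1}$. Its forest is a spanning tree $T_i$. The dummy edges are the heaviest, so the other edges of $T_i$ form $F_i$.

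For the first property, compare $G$ with $G'=G-g$; an insertion is the reverse of a deletion. We claim that $\load'_i(f)\ge\load_i(f)$ for all $f\ne g$, by induction on $i$. The step is immediate if $f\notin F_i$ or $\load'_{i-1}(f)>\load_{i-1}(f)$. Otherwise $f\in F_i$ keeps its weight while no edge gets lighter, so $f\in F'_i$. This proves the claim. The total load of the first $i$ forests does not increase, and $\load_i(g)\le i$. Hence $\load_i$ changes on at most $i$ edges other than $g$.

We therefore treat $i=1,\dots,\tau$ in order. In instance $i$ we insert or delete $g$, and reweight each of the fewer than $i$ edges whose $\load_{i-1}$ has changed, by a deletion and an insertion. The reported changes determine the changes of $\load_i$. The dummy path keeps the instance connected, so each of its $O(i)$ updates causes at most one swap.

For connected $G$, the second property is Theorem~\ref{thm:packing}. Otherwise $T_1$ contains a dummy edge $e$. An MSF edge is the lightest edge across its own cut, so $\cov(e)=0$.

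For the third property, repeat the following $\cov(e)$ times in instance $i$: output the unique tree edge across the cut of $e$, and delete it. This edge is always the lightest remaining edge across the cut, so we output exactly the crossing edges of $G$. Reinserting them restores $T_i$. These temporary changes are not reported as swaps.
\end{proof}

\section{Minimum Cover Data Structure}\label{sec:structure}

It remains to solve the \emph{minimum cover problem}. A graph $G$ and a tree $T$ on $V$ undergo \emph{operations}, each an edge update of $G$ or a swap in $T$. A query asks for a tree edge of minimum cover and for its cover, or for the answer that all covers are at least $k$. This section defines the data structure, and Section~\ref{sec:algorithms} shows how to maintain it.

\subsection{Pieces and Spines}

Let $L$ be a positive integer, to be fixed in Section~\ref{sec:multi-alg}.

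\begin{Definition}\label{def:pieces}
Let $T_0$ be a tree on $V$ and let $B\subseteq E$. List the $2|B|$ endpoints of $B$, with repetitions, in preorder. Let $Z$ be the smallest vertex set that contains the root and every $L$-th entry of the list, and is closed under taking LCAs.
\begin{itemize}[itemsep=0pt]
\item The \emph{pieces} are the components of $T_0-Z$.
\item The \emph{skeleton} $S$ is the subtree formed by the vertices of $Z$ and their ancestors. The \emph{spines} are the single vertices of $Z$ and the components of $S-Z$.
\item The \emph{projection} $\pi(v)$ of a vertex $v$ is its lowest ancestor in $S$, possibly $v$ itself. The \emph{tail} of $v$ is the path from $v$ to $\pi(v)$. The \emph{spine of $v$} is the spine containing $\pi(v)$.
\end{itemize}
\end{Definition}

\begin{lemma}\label{lem:pieces}
Every piece contains fewer than $2L$ entries of the list. Every spine is a downward path, and there are at most $8|B|/L+1$ spines.
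\end{lemma}

\begin{proof}
Write $D_v$ for the set of descendants of $v$, including $v$. Consider a piece with top vertex $p$. If $D_p\cap Z=\emptyset$, the piece is $D_p$ and misses $S$. Otherwise the LCA $z$ of $D_p\cap Z$ lies in $Z$. The piece is then $D_p\setminus D_z$, and it meets $S$ in the path from $p$ to the parent of $z$. In both cases the piece consists of at most two preorder intervals that avoid $Z$, and each of them contains fewer than $L$ entries.

Each spine outside $Z$ thus lies directly above its own non-root vertex of $Z$, so there are at most $2|Z|-1$ spines. The LCA closure of $r$ vertices has at most $2r-1$ vertices, so $|Z|\le 4|B|/L+1$.
\end{proof}

\subsection{One-Level Data Structure}

Our one-level data structure is called a \emph{group}. It is created from a set $B\subseteq E$ and the tree $T_0=T$ at the time of creation. Its pieces, spines, projections, tails and depths always refer to $T_0$, while covering refers to the current tree $T$.

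\begin{Definition}[Group]\label{def:group}
A piece becomes \emph{broken} when a swap removes or adds a tree edge with an endpoint in the piece. An edge of $B$ is \emph{live} until it is deleted from $G$ or one of its endpoints lies in a broken piece. At that moment it \emph{dies} for good.

An edge $f=uv$ of $B$ is \emph{short} if $u$ and $v$ have the same spine, and \emph{long} otherwise. Let $Q(f)=T_0[f]$ if $f$ is short, and let $Q(f)$ be the set of edges on the tails of $u$ and $v$ if $f$ is long.

Give the spines distinct $b$-bit numbers. For $1\le i\le b$, let $H_i$ be the following multigraph on the spines. A live long edge $f=uv$ joins the spines of $u$ and $v$ in $H_i$ if $i$ is the first bit in which their numbers differ. For such an edge and $\beta\in\{0,1\}$, exactly one of $\pi(u),\pi(v)$ lies on a spine whose $i$-th bit is $\beta$. Let $d_\beta(f)$ be the depth of that projection.

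For each $i$ and each of the four weight functions $d_0$, $d_1$, $n-d_0$, $n-d_1$, take $k$ successive forests: the $j$-th is the MSF of what remains of $H_i$ after removing the first $j-1$. The \emph{certificate} $K$ is the union of these $4bk$ forests.
\end{Definition}

By Lemma~\ref{lem:pieces}, each forest has at most $8|B|/L$ edges, so
\begin{equation}\label{eq:size}
|K|\le 32bk\,|B|/L .
\end{equation}

\begin{lemma}\label{lem:certificate}
After any sequence of operations, every live edge $f$ has the following properties.
\begin{enumerate}[itemsep=0pt]
\item No edge of $Q(f)$ has been removed from the tree, and $Q(f)\subseteq T[f]$.
\item If $f\notin K$ and $e\in T[f]\setminus Q(f)$, then at least $k$ edges of $K$ cover $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two facts about an endpoint $x$ of a live edge. If $x\in Z$, both are trivial. Otherwise $x$ lies in an unbroken piece $P$.
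\begin{enumerate}[label=(\alph*)]
\item \emph{No edge of the tail or the spine of $x$ has been removed.} Indeed, each such edge has an endpoint in $P$.
\item \emph{If $e$ is on the tail of $x$, then the side of the cut of $e$ that contains $x$ misses the skeleton, and all its vertices have projection $\pi(x)$.} Indeed, the set $D$ of vertices below $e$ in $T_0$ has these properties. It lies in $P$, so $e$ is still the only tree edge leaving $D$.
\end{enumerate}

Let $f=uv$. The set $Q(f)$ lies in the tails and spines of $u$ and $v$, so by (a) none of its edges has been removed. If $f$ is short, this gives $Q(f)=T[f]$. If $f$ is long, then $\pi(u)\ne\pi(v)$, and by (b) each edge of the two tails separates $u$ from $v$. This proves the first property.

In the second property $f$ must be long, say $f\in H_i$. The tails of $u$ and $v$ are paths in $T-e$, so $e$ separates $\pi(u)$ from $\pi(v)$. Both sides of the cut of $e$ thus meet the skeleton, and by (b), $e$ is not on the tail of any endpoint of a live edge. Hence \emph{a live edge covers $e$ if and only if $e$ separates its two projections.}

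We now choose a weight function. If $e$ is not an edge of a spine, any of the four will do. Otherwise, let $e$ join the depths $d$ and $d+1$ on a spine $\sigma$, and let $\beta$ be the $i$-th bit of $\sigma$. Choose $d_\beta$ if $d_\beta(f)\le d$, and $n-d_\beta$ otherwise. Consider the edges of $H_i$ that are incident to $\sigma$ and no heavier than $f$. Their projections on $\sigma$ are all above $e$ in the first case, and all below $e$ in the second.

Let $F$ be any of the $k$ forests of $H_i$ for this weight function. Since $f\notin K$, the edge $f$ belongs to the graph whose MSF is $F$, but not to $F$. So $f$ closes a cycle with edges of $F$ that are no heavier than $f$. At each spine on this cycle, the two incident cycle edges have their projections on the same side of the cut of $e$. This is because the spine is a path of $T$ by (a), and either it avoids $e$, or it is $\sigma$ and the previous paragraph applies. Therefore an even number of cycle edges have their projections separated by $e$. One of them is $f$, so another lies in $F$, and it covers $e$. The $k$ forests are disjoint, so we obtain $k$ distinct edges.
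\end{proof}

\subsection{Multi-Level Data Structure}

Time is measured in operations, and \emph{step $t$} is the processing of the $t$-th operation.

\begin{Definition}\label{def:multi}
The multi-level data structure consists of a collection of groups, a time \emph{stamp} for each edge of $G$, and a top tree for $T$. Each edge $f$ of $G$ is either \emph{free} or \emph{held} by one group, to which $Q(f)$ then refers. The following conditions hold.
\begin{enumerate}[label=(c\arabic*),itemsep=0pt]
\item If $f$ is held by a group created at time $t$, then $f$ is live in this group and has stamp at most $t$, while all edges in the certificate of the group have stamps greater than $t$.
\item For each tree edge $e$, $\lab(e)$ is the number of held edges $f$ with $e\in Q(f)$.
\end{enumerate}
\end{Definition}

Let $\cnt(e)$ be $\lab(e)$ plus the number of free edges that cover $e$.

\begin{lemma}\label{lem:count}
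Every tree edge $e$ satisfies $\min\{k,\cnt(e)\}=\min\{k,\cov(e)\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:certificate}, every edge counted in $\cnt(e)$ covers $e$, so $\cnt(e)\le\cov(e)$. Suppose the inequality is strict. Among the uncounted edges that cover $e$, let $f$ have the largest stamp. Then $f$ is held by a group, and $e\in T[f]\setminus Q(f)$. By (c1), $f$ is not in the certificate of this group, so $k$ edges of the certificate cover $e$ by Lemma~\ref{lem:certificate}. Their stamps are larger than that of $f$, so they are all counted. Thus $\cnt(e)\ge k$.
\end{proof}

\section{Initialization and Update Algorithms}\label{sec:algorithms}

\subsection{One-Level Algorithms}

We say that a group \emph{releases} an edge during an operation if the edge dies or enters the certificate.

\begin{lemma}\label{lem:one-level}
Given a snapshot of the top tree for $T_0$ and $4bk$ empty MSF instances, a group can be initialized at cost $\Ot(k(|B|+1))$. It processes an operation at cost $\Ot(kL)$ and releases at most $40L$ edges in doing so.
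\end{lemma}

\begin{proof}
For each $H_i$ and each weight function we use a chain of $k$ MSF instances. The first stores $H_i$, and each later one stores the non-forest edges of its predecessor. An insertion into an instance adds at most one edge to its set of non-forest edges and removes none. A deletion removes at most one edge from this set and adds none. So an update of $H_i$ causes at most one update in each instance of a chain. Moreover, a deletion brings at most one new edge into the union of the $k$ forests, as such an edge must leave the non-forest edges of the last instance.

To initialize, we compute $Z$ and find the piece, projection and spine of each endpoint of $B$. This takes $\Ot(1)$ time per endpoint by sorting and binary search (Appendix~\ref{app:details}). With each piece that contains an endpoint, we store the edges of $B$ that end in it. Then we insert each long edge into its four chains.

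For a swap, we look up the pieces of the at most four vertices involved. By Lemma~\ref{lem:pieces}, fewer than $8L$ edges die. A deletion from $G$ kills at most one edge, and an insertion is ignored. Each dying long edge is deleted from its four chains, which brings at most four edges into $K$. Hence at most $5\cdot 8L$ edges are released.
\end{proof}

\subsection{Multi-Level Algorithms}\label{sec:multi-alg}

There is one level for each length $\ell\in\{1,2,4,\dots,2^{2b}\}$. We set
\[h=2b+1,\qquad L=64bkh,\qquad R=600hL,\]
so $h$ is the number of levels, and both $L$ and $R$ are $\Ot(k)$.

The edges of $G$ are kept in a list sorted by stamp. To \emph{refresh} an edge $f$ in step $t$, we subtract $1$ from the labels on $Q(f)$ if $f$ is held, make $f$ free, and set its stamp to $t$. Since $Q(f)$ consists of at most two paths, this takes $\Ot(1)$ time. A request to refresh an edge that is no longer in $G$ is ignored.

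Initially there are no edges and no groups, and all labels are $0$. Whenever $\ell$ divides $t$, we create a group $\Gamma(t,\ell)$ at the end of step $t$. Its set $B$ consists of the edges that then have stamps in $(t-\ell,t]$, a suffix of the list. At creation we only take a snapshot of the list and the top tree. The group then passes through eight \emph{stages} of $\ell$ steps each, with the work of each stage spread evenly over its steps.

\begin{description}[itemsep=1pt]
\item[Stage 1.] Initialize the group from the snapshot.
\item[Stage 2.] Refresh all edges of the initial certificate. Also process the operations $t+1,\dots,t+2\ell$, two per step, and refresh the edges released by them.
\item[Stage 3.] Go through $B$, and \emph{take over} each edge $f$ that is in $G$ with stamp at most $t$. That is, subtract $1$ on the old $Q(f)$ if $f$ is held, let this group hold $f$, and add $1$ on the new $Q(f)$.
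\item[Stages 4--7.] No background work is done.
\item[Stage 8.] Empty the MSF instances for reuse, and discard the group and its snapshot.
\end{description}

A group is \emph{active} in stages 3 to 7. Each level has at most one group in each stage, so there are at most $8h$ groups at any time. Algorithm~\ref{alg:step} describes one step.

\begin{algorithm}[htb]
\caption{Step $t$ of the Minimum Cover Data Structure}\label{alg:step}
Let every active group process operation $t$, and refresh the released edges\label{ln:feed}\;
Apply operation $t$ to $G$ or $T$. Refresh a new edge of $G$, and give a new edge of $T$ label $0$\label{ln:apply}\;
Refresh an edge of $G$ with the smallest stamp, if $G$ has an edge\label{ln:oldest}\;
Let every group do its share of the work of its current stage\;
Create $\Gamma(t,\ell)$ for every level length $\ell$ that divides $t$\;
\end{algorithm}

\begin{lemma}\label{lem:invariant}
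Conditions (c1) and (c2) hold after every step.
\end{lemma}

\begin{proof}
We first show that only active groups hold edges. Consider $\Gamma(t,\ell)$, which takes over its last edge by step $t+3\ell$ and is active through step $t+7\ell$. The edges it holds have stamps in $(t-\ell,t]$. If $\ell<2^{2b}$, this interval lies in the interval of a group $\Gamma(t',2\ell)$ with $t'\in\{t,t+\ell\}$. Stage 3 of that group begins after step $t+4\ell$ and ends by step $t+7\ell$, and it takes over all edges still held by $\Gamma(t,\ell)$. If $\ell=2^{2b}\ge n^2$, then by line~\ref{ln:oldest} no edge has stamp at most $t$ after step $t+\ell$. So this group never holds an edge.

An active group has processed all operations since its creation time $t$. Each edge that was in its initial certificate, or has been released since, was refreshed or deleted after time $t$. Hence all edges of its certificate have stamps greater than $t$, and every edge of $B$ that is in $G$ with stamp at most $t$ is live. This gives (c1). By Lemma~\ref{lem:certificate}, it also shows that $Q(f)$ consists of paths of the current tree when $f$ is taken over.

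Refreshing and taking over preserve (c2) by construction, so it remains to check line~\ref{ln:apply}. An edge that dies in its holding group has been freed in line~\ref{ln:feed}, before the tree changes. In particular, an edge being deleted from $G$ is free. For the edges $f$ that are still held, a swap leaves $Q(f)$ in place by Lemma~\ref{lem:certificate}. So the removed tree edge has label $0$, and $0$ is the correct label for the new one.
\end{proof}

\begin{lemma}\label{lem:multi-level}
Every step refreshes at most $R$ edges. An operation of the minimum cover problem has worst-case cost $\Ot(k^2)$, and a query takes $\Ot(k)$ time.
\end{lemma}

\begin{proof}
We use induction on the step. Each existing group $\Gamma(t,\ell)$ has $|B|\le R\ell$, because its edges were refreshed during $\ell$ earlier steps. By~\eqref{eq:size}, its initial certificate has at most $R\ell/(2h)$ edges. So on each level, the group in stage 2 refreshes at most $R/(2h)+1$ of these edges in the current step. The groups of a level also process at most seven operations: two in stage 2, and one in each active stage. Each of these releases at most $40L$ edges. Together with lines~\ref{ln:apply} and~\ref{ln:oldest}, the number of refreshes is at most
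\[2+h\left(\frac{R}{2h}+1+280L\right)\le \frac R2+300hL=R.\]

By Lemma~\ref{lem:one-level}, each stage of $\Gamma(t,\ell)$ has total cost $\Ot(kR\ell+kL\ell)$, including the operations that the group processes. This is $\Ot(k^2)$ per step. There are $O(\log n)$ groups and snapshots, so a step has cost $\Ot(k^2)$.

An edge that keeps stamp $t$ is taken over by $\Gamma(t,1)$ in step $t+3$, and it stays held until it is refreshed. So the free edges are among the at most $3R$ edges stamped in the last three steps. To answer a query, we add $1$ on $T[f]$ for each free edge $f$, which turns $\lab$ into $\cnt$. We find an edge of minimum label and undo the additions. By Lemma~\ref{lem:count}, if the minimum is less than $k$, then it is the minimum cover and this edge attains it. Otherwise all covers are at least $k$.
\end{proof}

\subsection{Returning a Minimum Cut and Proof of Theorem~\ref{thm:main}}

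\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:amortized}]
We maintain the trees $T_1,\dots,T_\tau$ of Lemma~\ref{lem:packing}, and a minimum cover data structure for each pair $(G,T_i)$. Each structure receives the updates of $G$ and the swaps of its tree. After an update of $G$ we query all $\tau$ structures. If one of them reports a cover of at most $c$, we take the smallest reported cover and list the corresponding cut-set by Lemma~\ref{lem:packing}. Otherwise we output the empty set.

Every cover is the size of a cut of $G$, and so is at least $\lambda$. If $\lambda\le c$, some cover equals $\lambda$ by Lemma~\ref{lem:packing}. Hence the output is correct.

An update of $G$ causes $O(\tau^2)$ operations, each of cost $\Ot(k^2)$ by Lemma~\ref{lem:multi-level}. Its worst-case cost is therefore $\Ot(\tau^2k^2)=\Ot(c^{16})$. All MSF instances have $n$ vertices and are created once, at the start. The worst-case bound of Theorem~\ref{thm:msf} gives update time $c^{16}n^{o(1)}$, which proves the theorem. The amortized bound proves the corollary, where the term $n$ pays for creating the structures and inserting the dummy paths.
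\end{proof}

\begin{thebibliography}{99}\small
\setlength{\itemsep}{1pt}

\bibitem{AHLT05} S.~Alstrup, J.~Holm, K.~de Lichtenberg, and M.~Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms}, 1(2), 2005.

\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.

\bibitem{CGLNPS20} J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. In \emph{FOCS}, 2020. arXiv:1910.08025.

\bibitem{dVC25} T.~de Vos \textcircled{r} A.~B.~G. Christiansen. Tree-packing revisited: Faster fully dynamic min-cut and arboricity. In \emph{SODA}, 2025. arXiv:2405.09141.

\bibitem{EHL26} A.~El-Hayek, M.~Henzinger, and J.~Li. Deterministic and exact fully-dynamic minimum cut of superpolylogarithmic size in subpolynomial time. In \emph{SODA}, 2026. arXiv:2512.13105.

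\bibitem{EHZ26} A.~El-Hayek, M.~Henzinger, and D.~W. Zheng. Can LLMs be used to simplify algorithms? Simpler algorithms for vertex coloring and edge connectivity. arXiv:2608.10753, 2026.

\bibitem{EGIN97} D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig. Sparsification: A technique for speeding up dynamic graph algorithms. \emph{J. ACM}, 44(5), 1997.

\bibitem{Fre85} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4), 1985.

\bibitem{Fre97} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.}, 26(2), 1997.

\bibitem{GHNSTW23} G.~Goranci, M.~Henzinger, D.~Nanongkai, T.~Saranurak, M.~Thorup, and C.~Wulff-Nilsen. Fully dynamic exact edge connectivity in sublinear time. In \emph{SODA}, 2023.

\bibitem{HLT01} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.

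\bibitem{JS21} W.~Jin and X.~Sun. Fully dynamic $s$-$t$ edge connectivity in subpolynomial time. In \emph{FOCS}, 2021. arXiv:2004.07650.

\bibitem{JST24} W.~Jin, X.~Sun, and M.~Thorup. Fully dynamic min-cut of superconstant size in subpolynomial time. In \emph{SODA}, 2024. arXiv:2401.09700.

\bibitem{KK26} Y.~Kenneth-Mordoch and R.~Krauthgamer. Fully dynamic edge connectivity in $\Ot(n^{12/13})$ time. arXiv:2607.10689, 2026.

\bibitem{MPY26} S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.

\bibitem{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{NSW17} D.~Nanongkai, T.~Saranurak, and C.~Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. In \emph{FOCS}, 2017. arXiv:1708.03962.

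\bibitem{OvL81} M.~H. Overmars and J.~van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inform. Process. Lett.}, 12(4), 1981.

\bibitem{Tho07} M.~Thorup. Fully-dynamic min-cut. \emph{Combinatorica}, 27(1), 2007.

\bibitem{TK00} M.~Thorup and D.~R. Karger. Dynamic graph algorithms with applications. In \emph{SWAT}, 2000.

\end{thebibliography}

\appendix

\section{Snapshots and Tree Queries}\label{app:details}

\topic{Snapshots}
A snapshot is a balanced search tree of memory cells, initially empty. Before the original structure overwrites a cell, it copies the old content into every snapshot that does not yet contain that cell. A query on a snapshot reads the snapshot's copy of a cell if there is one, and the original cell otherwise. It writes only to the snapshot. With $O(\log n)$ snapshots, a memory access takes $O(\log^2 n)$ time. Each snapshot occupies its own region of memory, which is reused when the snapshot is discarded.

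\topic{Computing Pieces and Spines}
All queries below go to the snapshot of $T_0$ and use Theorem~\ref{thm:top}. To compare two vertices in preorder, find their LCA. If it is one of the two, that vertex comes first. Otherwise compare the names of the two children of the LCA that lead to them. We can therefore sort the endpoints of $B$. We obtain $Z$ from the root and every $L$-th entry by adding the LCAs of consecutive vertices, and we store it in preorder.

Given any vertex $v\notin Z$, find its predecessor and its successor (if any) in $Z$ by binary search. Subtrees are preorder intervals, so $\pi(v)$ is the deeper of their LCAs with $v$. The two cases in the proof of Lemma~\ref{lem:pieces} now give the piece and the spine of $v$.
\begin{itemize}[itemsep=0pt]
\item If $\pi(v)\in Z$, the spine of $v$ is $\{\pi(v)\}$. The piece of $v$ is identified by its top vertex, the child of $\pi(v)$ that leads to $v$.
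\item If $\pi(v)\notin Z$, both the piece and the spine of $v$ are identified by the vertex $z\in Z$ directly below them. This is the first vertex of $Z$ after $\pi(v)$ in preorder.
\end{itemize}
Each lookup takes $\Ot(1)$ time.

\end{document}
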